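# The exact range of D-term contributions to scalar masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breaking a supersymmetric gauge theory to lower rank gives the light scalars D-term masses. For subgroups of $E_6$, Kolda and Martin described these by three free parameters. We determine at tree level which values can occur, for any gauge group and superpotential. The D-terms lie in an explicit star-shaped polyhedron that does not depend on the ratios of the VEVs. Its shape is fixed by the charges of the symmetry-breaking fields. Its size is fixed by the spread of their soft masses and by a ratio $F/\phi$, which we bound uniformly for supergravity soft terms. The bound survives breaking in stages, and a converse shows that it is sharp. For $E_6$ with Higgs fields in the $\mathbf{27}$, $\overline{\mathbf{27}}$, $\mathbf{78}$ and $\mathbf{650}$, the allowed $(D_X,D_S)$ fill a six-pointed star, and $D_Y$ is confined to a cone set by the gauge couplings. This gives optimal limits on the D-term violation of squark and slepton sum rules.

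## 1. Introduction

Scalar masses are among the few low-energy quantities that remember a gauge symmetry broken near the unification scale. If the breaking lowers the rank, each light scalar receives a squared mass proportional to its charge under the broken generators [1,2]. Kolda and Martin [3] showed that for subgroups of $E_6$ these contributions take the form

$$\Delta m_a^2=Y_aD_Y+X_aD_X+S_aD_S , \tag{1.1}$$

and found their one-loop evolution. They left $D_Y,D_X,D_S$ as free parameters standing for the unknown Higgs sector. The expectation that these are comparable to the soft masses rested on a model with one pair of Higgs fields.

Equation (1.1) gives the linear space containing the D-terms, but not the subset that can be reached. Kawamura, Murayama and Yamaguchi [4] found a general formula for the D-terms. It contains the inverse vector boson mass matrix, so a direct estimate allows an enhancement by the squared ratio of the largest VEV to the smallest. The general bounds we know of [5–7] compare $D$ with $F$. For soft masses $m$ and VEVs $v$ one has $F\sim mv$, so these also permit $D\gg m^2$.

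Here we find the reachable set. We allow any compact gauge group, and so include the non-abelian and family-dependent D-terms set aside in [3].

One ingredient comes from numerical analysis. For an abelian group with $F=0$, the D-terms solve a weighted least-squares problem. Such solutions are bounded independently of the weights, and their geometry has been studied [8]. Our sign argument adapts that work, and our constant $\kappa$ is a circuit imbalance measure [9]. Reducing moment-map estimates to a maximal torus is also a familiar device [10]. To our knowledge the resulting range of D-terms, including non-abelian groups and F-terms, is new.

Section 2 proves the bound, its converse, and its extensions to staged breaking and to supergravity soft terms. Section 3 treats $E_6$, $SO(10)$ and family symmetries. Section 4 concludes.

## 2. D-term contributions in a general gauge theory

The simplest example has two fields of $U(1)$ charge $\pm Q$, with nearly equal VEVs and soft masses $m^2,\overline m^2$. A light scalar of charge $Q_a$ then receives [1,3]

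$$\Delta m_a^2=Q_a\,(\overline m^2-m^2)/2Q . \tag{2.1}$$

We seek the inequality that replaces (2.1) in general.

Let the scalars $\phi$ lie in a representation $R$ of a compact group $G$, whose Hermitian generators form the algebra $\mathfrak g$. We assume canonical kinetic terms and no Fayet–Iliopoulos term. The potential is

$$V=\|F\|^2+\tfrac12K(D,D)+\langle\phi,m^2\phi\rangle+(U(\phi)+{\rm c.c.}),$$

$$F^i=-(\partial_iW)^*,\qquad K(T,D)=\langle\phi,T\phi\rangle\quad\text{for all }T\in\mathfrak g. \tag{2.2}$$

Here $W$ and $U$ are arbitrary holomorphic invariants, and $m^2$ commutes with $G$. The positive invariant form $K$ is the matrix of inverse squared gauge couplings, including any kinetic mixing. The matrix $D\in\mathfrak g$ is the D-term contribution to the scalar squared masses.

Gauge invariance of $W$ gives $\langle T\phi,F\rangle=0$. Under $\phi\to e^{sT}\phi$ with $s$ real, $U$ is unchanged and $F\to e^{-sT}F$. Every stationary point therefore obeys the standard identity (compare [4,5])

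$${\rm Re}\,\langle T\phi,(m^2+D)\phi\rangle=\langle F,TF\rangle . \tag{2.3}$$

Let $\mathfrak h$ be the unbroken algebra and $\mathfrak z$ its commutant in $\mathfrak g$. A *singlet* is a vector annihilated by $\mathfrak h$. By covariance, $F$ is a singlet and $D\in\mathfrak z$. By (2.2), $D$ is $K$-orthogonal to $\mathfrak h$.

Choose a maximal abelian subalgebra $\mathfrak t\subset\mathfrak z$, and put $\mathfrak t_0=\mathfrak t\cap\mathfrak h$. Let $\mathcal W$ consist of the nonzero weights of $\mathfrak t$ on the singlets, together with their negatives. An element of $\mathfrak t$ on which all these weights vanish annihilates $\phi$. Hence $\mathcal W$ spans the dual of $\mathfrak t/\mathfrak t_0$. Call its dimension $\ell$. If $\ell=0$ then $D=0$, so we take $\ell\ge1$.

For $X\in\mathfrak t$ define

$$N(X)=\max_{T\in\mathfrak t,\;T\notin\mathfrak t_0}\ \ \min_{w\in\mathcal W,\;w(T)>0}\ w(X). \tag{2.4}$$

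Every element of $\mathfrak z$ can be conjugated into $\mathfrak t$, and $\mathcal W$ is Weyl invariant. So $N$ is defined on all of $\mathfrak z$.

The hyperplanes $w(T)=0$ cut $\mathfrak t/\mathfrak t_0$ into pointed cones. An *edge* is a generator $T$ along a one-dimensional face of one of these cones, normalized so that its smallest nonzero $|w(T)|$ is 1. There are finitely many edges. Let $\kappa$ be the largest $|w(T)|$ among them. We need three facts.

(i) The maximum in (2.4) is attained at an edge. Moving $T$ to an edge of its cone can only shrink the set $\{w:w(T)>0\}$, and so cannot lower the minimum.

(ii) The set $N\le1$ is bounded modulo $\mathfrak t_0$:

$$|w(X)|\le\ell\kappa\,N(X)\quad\text{for all }w\in\mathcal W. \tag{2.5}$$

To see this, write $X=\sum_{k=1}^{\ell}c_kT_k$ modulo $\mathfrak t_0$, with $c_k\ge0$ and the $T_k$ edges of one cone. If $w(T_k)>0$ then $w(X)\ge c_k$. Thus $c_k\le N(X)$, and (2.5) follows.

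(iii) Let $T$ be an edge attaining $N(X)$. Since $\mathcal W=-\mathcal W$, every weight obeys $w(T)w(X)\ge N(X)|w(T)|$. For any singlet $\phi$ this gives

$$\langle T\phi,X\phi\rangle\ge N(X)\,\langle\phi,|T|\phi\rangle,\qquad\text{and on singlets}\quad |T|\le T^2\le\kappa|T| . \tag{2.6}$$

Two scales measure supersymmetry breaking in the Higgs sector. The first is the spread $\Delta$ of its soft masses: the eigenvalues of $m^2$ on multiplets with VEVs lie within $\Delta/2$ of some value $m_*^2$. The second is

$$\Lambda=\max_{T\in\mathfrak z,\;T\notin\mathfrak h}\frac{\|TF'\|}{\|T\phi\|},\qquad F'=F-b\,\phi , \tag{2.7}$$

where the complex number $b$ may be chosen freely. A common value of $F/\phi$ thus gives $\Lambda=0$.

**Result I (the bound).** *At every stationary point of (2.2),*

$$(1-\eta)\,N(D)\le E\equiv\tfrac12\Delta+\kappa\Lambda^2,\qquad \eta=C\,\frac{\big|m_*^2+|b|^2\big|}{M_V^2}. \tag{2.8}$$

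*Here $M_V$ is the smallest nonzero vector boson mass, and $C$ depends only on the charges and the ratios of gauge couplings.*

To prove this, gauge-rotate $D$ into $\mathfrak t$ and take an edge $T$ attaining $N(D)$. Since $\langle T\phi,F\rangle=0$, we have $\langle F,TF\rangle=\langle F',TF'\rangle-|b|^2K(T,D)$. Equation (2.3) becomes

$$\langle T\phi,D\phi\rangle=-\langle\phi,T(m^2-m_*^2)\phi\rangle+\langle F',TF'\rangle-(m_*^2+|b|^2)K(T,D). \tag{2.9}$$

Put $p=\langle\phi,|T|\phi\rangle$, which is positive because $T\notin\mathfrak h$. By (2.6) the left side is at least $N(D)p$. The first term on the right is at most $\Delta p/2$, since $m^2$ commutes with $T$. For the second,

$$\langle F',TF'\rangle\le\|TF'\|^2\le\Lambda^2\|T\phi\|^2\le\kappa\Lambda^2p .$$

For the third, shift $T$ by an element of $\mathfrak t_0$ so that it is $K$-orthogonal to $\mathfrak h$. Then $M_V^2K(T,T)\le2\|T\phi\|^2\le2\kappa p$, and the Cauchy–Schwarz inequality gives

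$$|K(T,D)|\le\frac{2\kappa p}{M_V^2}\sqrt{\frac{K(D,D)}{K(T,T)}}\le\frac{C\,p\,N(D)}{M_V^2}.$$

The last step uses (2.5) and the finiteness of the set of edges. Dividing by $p$ proves (2.8).

For high-scale breaking $\eta$ is negligible, and we drop it below. When $\ell=1$, $\kappa$ can be replaced by 1. Indeed the left side of (2.9) then equals $N(D)\|T\phi\|^2$, and the first two terms on the right are at most $(\Delta/2+\Lambda^2)\|T\phi\|^2$. The example (2.1) saturates this bound.

**Result II (the converse).** *Let $X\in\mathfrak t$ be $K$-orthogonal to $\mathfrak h$, with $N(X)<\Delta/2+\Lambda_0^2$. There is a renormalizable model with the same $G,K,\mathfrak h,\mathcal W$ that has a stationary point with $D=X$. It has spread $\Delta$, $\Lambda\le\Lambda_0$, and arbitrarily small $\eta$. If $G=H\times U(1)^\ell$, with $H$ the unbroken group, this point can be taken to be a global minimum.*

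So (2.8) gives the exact range, up to its boundary, whenever $\kappa=1$ or $\Lambda=0$.

Choose $\lambda\geq0$ with $N(X)<(\Delta+\lambda^2)/2$ and $\lambda^2<2\Lambda_0^2$. If $\Lambda_0=0$, take $\lambda=0$. Let $e$ run over an orthonormal basis of singlet weight vectors of $R\oplus\overline R$, with weights $w_e$. For each $e$, introduce fields $\Phi_e,Z_e$ in a representation containing $e$, a conjugate field $\overline\Phi_e$, and a gauge singlet $\Sigma_e$. A decoupled conjugate of $Z_e$ cancels the anomalies. Take $U=0$ and

$$W=\sum_e\Big[\Sigma_e(\Phi_e\overline\Phi_e-M_e^2)+\lambda Z_e\overline\Phi_e\Big]. \tag{2.10}$$

Give $\Phi_e$ the soft mass $m_*^2-\Delta/2$, give $\overline\Phi_e$ the soft mass $m_*^2+\Delta/2$, and give all other fields $m_*^2$. For large $m_*^2$, both

$$\alpha_e=m_*^2-\tfrac12\Delta+w_e(X),\qquad\beta_e=m_*^2+\tfrac12\Delta+\lambda^2-w_e(X)$$

are positive.

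By (2.4), for every $T\notin\mathfrak t_0$ some $e$ has both $w_e(T)>0$ and $\beta_e>\alpha_e$. The forms $(\beta_e-\alpha_e)w_e$ therefore lie in no closed half-space. Every form on $\mathfrak t/\mathfrak t_0$, including zero, is then a strictly positive combination of them. In particular there are arbitrarily large $c_e>0$ with

$$\sum_ec_e(\beta_e-\alpha_e)\,w_e(T)=K(T,X)\quad\text{for all }T\in\mathfrak t. \tag{2.11}$$

Put $y_e=\sqrt{\alpha_e\beta_e}$ and $M_e^2=(c_e+1)y_e$. Consider the point

$$\Phi_e=\sqrt{c_e\beta_e}\;e,\qquad\overline\Phi_e=\sqrt{c_e\alpha_e}\;\bar e,$$

with all other fields zero. Its unbroken algebra is $\mathfrak h$.

The form $T\mapsto\langle e,Te\rangle$ is invariant under $\mathfrak h$ and $\mathfrak t$, so $K$ represents it by an element of $\mathfrak t$. Hence (2.11) implies $D=X$. Also $\Phi_e\overline\Phi_e-M_e^2=-y_e$. The stationarity conditions reduce to $\alpha_e|\Phi_e|=y_e|\overline\Phi_e|$ and $\beta_e|\overline\Phi_e|=y_e|\Phi_e|$, and both hold.

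The only charged F-terms are $F_{Z_e}=-\lambda\overline\Phi_e^{\,*}$. With $b=0$,

$$\Lambda^2\le\lambda^2\max_e\frac{\alpha_e}{\alpha_e+\beta_e}\ \longrightarrow\ \frac{\lambda^2}{2}\qquad(m_*^2\to\infty).$$

Thus $\Lambda\le\Lambda_0$ for large $m_*^2$. Large $c_e$ then makes $\eta$ small.

If $G=H\times U(1)^\ell$, take each $\Phi_e$ to be a single component. Apply the inequalities

$$\tfrac12K(D,D)\ge\langle\phi,X\phi\rangle-\tfrac12K(X,X),\qquad|z|^2\ge-2y_e{\rm Re}\,z-y_e^2,$$

with $z=\Phi_e\overline\Phi_e-M_e^2$. They bound $V$ below by a constant, plus non-negative terms in the other fields, plus

$$\sum_e\big(\alpha_e|\Phi_e|^2+\beta_e|\overline\Phi_e|^2-2y_e{\rm Re}\,\Phi_e\overline\Phi_e\big)\ge0 .$$

All these inequalities are equalities at our point, so it is a global minimum. This proves Result II.

Widely separated VEVs call for a sequence of effective theories, with running in between. Let the breaking proceed as $\mathfrak g=\mathfrak g_0\supset\mathfrak g_1\supset\dots\supset\mathfrak h$. At step $k$ the potential has the form (2.2), with algebra $\mathfrak g_{k-1}$, light fields in a subspace of $R$, and VEV $\phi_k$.

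Let $D$ be the sum of the D-terms from all steps, plus any shifts along the centres of the $\mathfrak g_k$ generated by running. Write the running masses at step $k$ as $\widehat m^2$ plus the earlier part of $D$ projected onto the light fields. Let $\Delta_k$ be the spread of $\widehat m^2$. Define $\Lambda_k$ by (2.7), with $T\in\mathfrak z\cap\mathfrak g_{k-1}$ and $T\phi_k\neq0$.

**Result III (breaking in stages).** *Up to terms suppressed by the vector boson masses,*

$$N(D)\le\max_k\big(\tfrac12\Delta_k+\kappa\Lambda_k^2\big). \tag{2.12}$$

The pieces of $D$ arising up to step $k$ commute with $\mathfrak g_k$, and all later pieces lie in $\mathfrak g_k$. So all pieces lie in a common $\mathfrak t$. Take an edge $T$ attaining $N(D)$, and let $k$ be the first step with $T\phi_k\ne0$. Then $T\in\mathfrak g_{k-1}$, so (2.3) applies to $T$ at step $k$. The later pieces annihilate $\phi_k$, so that equation reads

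$$\langle T\phi_k,(\widehat m^2+D)\phi_k\rangle=\langle F_k,TF_k\rangle .$$

Since $\widehat m^2$ commutes with $T$, the estimates after (2.9) give (2.12).

It remains to control $\Lambda$, which is itself a ratio and might grow with a hierarchy of VEVs. Hidden-sector supergravity gives holomorphic soft terms

$$U=(a\phi)^i\partial_iW+AW, \tag{2.13}$$

where the matrix $a$ commutes with $G$. This form is preserved by renormalization [4].

Let $v$ be a supersymmetric vacuum in which every singlet is massive or eaten. In other words, the kernel of $W''(v)$ on singlets is $\mathfrak z_{\mathbb C}v$. Put $n=\dim\mathfrak g/\mathfrak h$. Let $\chi$ be the largest operator norm on $R$ of an $X\in\mathfrak t$ with $N(X)\le1$, after minimizing over shifts by $\mathfrak t_0$. It is finite by (2.5).

**Result IV (supergravity soft terms).** *For singlet stationary points that approach $v$ as the soft terms vanish, to leading order in the soft terms,*

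$$\Lambda\le2(1+\chi)(2+\sqrt n)\,\|a-b\|. \tag{2.14}$$

*The constant is independent of $v$, $W$ and $K$. The bound holds even if $T$ in (2.7) runs over all broken generators.*

Give $a,A,b$ order $\epsilon$ and $m^2$ order $\epsilon^2$. Equation (2.3) with $T=D$ shows that $D=O(\epsilon^2+\|F\|^2)$. Stationarity of $V$ then gives

$$W''(\phi)\,(F-a\phi)=O(\epsilon^2+\epsilon\|F\|+\|F\|^2).$$

Now $F$ is orthogonal to $\mathfrak z_{\mathbb C}\phi$, and near $v$ the matrix $W''$ is bounded below on that orthogonal complement. So $F=O(\epsilon)$, and to leading order $F-av\in\mathfrak z_{\mathbb C}v$.

Write $a-b=a_1+ia_2$ with $a_j$ Hermitian. Then

$$F'=(B_1+iB_2)v,\qquad B_j=a_j+V_j,\quad V_j\in\mathfrak z .$$

D-flatness of $v$ makes $\langle Tv,B_jv\rangle$ real. Hence $\langle Tv,F'\rangle=0$ implies

$$\langle Tv,B_jv\rangle=0\quad\text{for all }T\in\mathfrak g,\ j=1,2. \tag{2.15}$$

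Applying (2.6) with $X=V_j$ gives $N(V_j)\le\|a_j\|$. We may therefore choose $V_j$ so that $\|B_j\|\le(1+\chi)\|a_j\|$.

Drop the index $j$. On $\mathfrak g/\mathfrak h$, introduce the real inner product $(T,T')=\langle Tv,T'v\rangle$ and the operator $JT=i[V,T]$. Then

$$T'Bv=BT'v+i(JT')v . \tag{2.16}$$

By (2.15), $\langle v,[T,T']Bv\rangle=0$, so $\langle Tv,T'Bv\rangle$ is symmetric in $T$ and $T'$. Inserting (2.16), the antisymmetric part $J_A$ of $J$ obeys

$$(T,J_AT')=-{\rm Im}\,\langle Tv,BT'v\rangle ,$$

and so $\|J_A\|\le\|B\|$.

Because $G$ is compact, $J$ has imaginary eigenvalues, and ${\rm Tr}\,J^2\le0$. For the symmetric part $J_S$ this means

$${\rm Tr}\,J_S^2\le-{\rm Tr}\,J_A^2\le n\|B\|^2 .$$

Thus $\|J\|\le(1+\sqrt n)\|B\|$, and (2.16) gives $\|TBv\|\le(2+\sqrt n)\|B\|\,\|Tv\|$. Adding the contributions of $j=1,2$ proves (2.14).

Results I and IV bound the D-terms by Lagrangian soft parameters alone, for any hierarchy of VEVs. Universal $A_0$ and $B_0$, with cubic and quadratic terms in $W$, correspond to $a=(A_0-B_0)\mathbb 1$. In that case $\Lambda=0$.

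## 3. Constraints on unified models and low-energy sum rules

Let $G$ be any rank 6 subgroup of $E_6$, broken to the standard model. Then $\mathfrak t$ is spanned by the generators $Y,X,S$ of [3], and $\mathfrak t_0$ by $Y$. If $G$ contains the $SU(2)$ that commutes with the standard model, we first use it to diagonalize $D$.

The two singlets in a $\mathbf{27}$ have $(X,S)=(-\frac53,0)$ and $(0,-\frac53)$. Call their weights $(1,0)$ and $(0,1)$. Their mass shifts are

$$d_1=-\tfrac53D_X,\qquad d_2=-\tfrac53D_S .$$

Pairing conjugate standard model multiplets shows that the nonzero singlet weights in $\mathbf{27}\otimes\overline{\mathbf{27}}$ are $\pm(1,-1)$. Those in $\mathbf{27}\otimes\mathbf{27}$ are $(2,0),(1,1),(0,2),(-1,0),(0,-1)$. We evaluate (2.4) on the edges for three Higgs sectors, each with any number of copies.

**Case A:** $\mathbf{27}$ and $\overline{\mathbf{27}}$. The edges are $\pm(1,0)$ and $\pm(0,1)$, and $\kappa=1$. We find

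$$N=\max(|d_1|,|d_2|).$$

The allowed region is a square with corners $(\pm E,\pm E)$.

**Case B:** add the $\mathbf{78}$ and $\mathbf{650}$. The edges $(1,0),(0,1),(1,1)$ give $\min(d_1,d_1-d_2)$, $\min(d_2,d_2-d_1)$ and $\min(d_1,d_2)$. The opposite edges give the same with $d\to-d$. Again $\kappa=1$, and

$$N={\rm median}(|d_1|,|d_2|,|d_1-d_2|).$$

The region is a six-pointed star with tips $\pm(1,-1)E$, $\pm(2,1)E$ and $\pm(1,2)E$.

**Case C:** add also the $\mathbf{351}$, $\mathbf{351'}$ and their conjugates. The edges $\pm(1,-1)$ now appear, $\kappa=2$, and

$$N=\max\big\{\min(|d_1|,|d_2|),\ \big||d_1|-|d_2|\big|\big\}.$$

The region is an eight-pointed star with tips $(\pm2,\pm1)E$ and $(\pm1,\pm2)E$.

For breaking described by a single potential (2.2), $D_Y$ is fixed by $K(Y,D)=0$. Let $g_{\max}^2$ and $g_{\min}^2$ be the extreme eigenvalues of $K^{-1}$ on $\mathfrak t$, in $E_6$ normalization. Define

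$$\rho=\frac{g_{\max}^2-g_{\min}^2}{2g_{\max}g_{\min}},\qquad D_\perp=D_XX+D_SS .$$

Traces over the $\mathbf{27}$ give ${\rm Tr}\,Y^2=5$, ${\rm Tr}\,YD_\perp=0$ and

$${\rm Tr}\,D_\perp^2=\tfrac{40}3\big(D_X^2+D_S^2-\tfrac12D_XD_S\big).$$

Use the orthonormal basis along $Y$ and $D_\perp$. In this plane let $K$ have eigenvalues $k_1\ge k_2$, with $Y$ at an angle $\arctan t$ to the first eigenvector. Then, as in Wielandt's inequality,

$$|D_Y|\sqrt{\frac{{\rm Tr}\,Y^2}{{\rm Tr}\,D_\perp^2}}=\frac{|K_{12}|}{K_{11}}=\frac{(k_1-k_2)|t|}{k_1+k_2t^2}\le\frac{k_1-k_2}{2\sqrt{k_1k_2}}\le\rho .$$

In Case B, the three free parameters of (1.1) are therefore restricted to

$$\boxed{\begin{aligned}{\rm median}\big(|D_X|,|D_S|,|D_X-D_S|\big)&\le\tfrac3{10}\Delta+\tfrac35\Lambda^2,\\ D_Y^2&\le\tfrac83\rho^2\big(D_X^2+D_S^2-\tfrac12D_XD_S\big).\end{aligned}} \tag{3.1}$$

Neither inequality can be improved. For $G=SU(3)\times SU(2)\times U(1)^3$, rotating $K$ produces every $D_Y$ allowed by the second line. Result II then realizes every point that obeys the first line strictly, at a global minimum. By Result III, the first line also holds for breaking in stages, using the stage with the largest right side.

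We now pass to the electroweak scale. At one loop, running replaces $D_Y$ by [3]

$$\widehat D_Y=rD_Y-\frac{1-r}{33}(4D_X-D_S).$$

Here $r$ is the ratio of $\alpha_1$ at the low scale to its value at the breaking scale, about $0.43$ for breaking near unification. Let $\sigma_1$ and $\sigma_2$ be the D-term contributions to

$$2m_{\tilde u_R}^2-m_{\tilde d_R}^2-m_{\tilde d_L}^2+m_{\tilde e_L}^2-m_{\tilde e_R}^2\qquad\text{and}\qquad m_{\tilde u_R}^2-m_{\tilde d_R}^2 .$$

These are the combinations in the two sum rules of [3]. In our variables,

$$\sigma_1=-\tfrac{10}3rD_Y-\tfrac{2(1-r)}{33}(4d_1-d_2),\qquad\sigma_2=-rD_Y+\tfrac{10+r}{55}(4d_1-d_2). \tag{3.2}$$

For unified couplings, $\rho=0$ and so $D_Y=0$. The shifts at the breaking scale are then

$$\Delta m^2_{Q,u,e}=-\tfrac12\Delta m^2_{H_u}=\frac{d_1+d_2}5,\quad\Delta m^2_{d,L}=\frac{2d_2-3d_1}5,\quad\Delta m^2_{H_d}=\frac{2d_1-3d_2}5 .$$

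Each of these linear functions is extremal at a tip of the allowed region, which gives Table 1.

**Table 1: Largest magnitudes in units of $E$, for $D_Y=0$ and $r=0.43$**

| Case | $\Delta m^2_{Q,u,e}$ | $\Delta m^2_{H_u}$ | $\Delta m^2_{d,L,H_d}$ | $4d_1-d_2$ | $\sigma_1$ | $\sigma_2$ |
|---|---|---|---|---|---|---|
| A | 2/5 | 4/5 | 1 | 5 | 0.17 | 0.95 |
| B | 3/5 | 6/5 | 1 | 7 | 0.24 | 1.33 |
| C | 3/5 | 6/5 | 8/5 | 9 | 0.31 | 1.71 |

The entries are optimal in Cases A and B, and in Case C when $\Lambda=0$. They turn a measured D-term into a lower bound on supersymmetry breaking among the superheavy fields. For example, $|\sigma_2|=1\ {\rm TeV}^2$ in Case B requires $\Delta+2\Lambda^2\ge1.5\ {\rm TeV}^2$, whatever the superpotential.

For rank 5 subgroups of $SO(10)$, no restriction on the Higgs representations is needed. A singlet weight is orthogonal to the $SU(5)$ roots, so it is an integer multiple of the right-handed neutrino weight. The $\ell=1$ form of Result I gives

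$$|D_X|\le\tfrac3{10}\Delta+\tfrac35\Lambda^2 . \tag{3.3}$$

Finally, consider a gauged $SU(n_f)$ family symmetry, completely broken by fundamentals and antifundamentals. The edges are the permutations of ${\rm diag}(1,-1,0,\dots,0)$, so $\kappa=1$. In terms of the extreme eigenvalues of the traceless matrix $D$, the range is

$$\min(d_{\max},-d_{\min})\le E . \tag{3.4}$$

Hence $d_{\max}-d_{\min}\le n_fE$. For sfermions in the fundamental, each flavor-changing entry of $D$ is at most $n_fE/2$ in any basis, however hierarchical the flavon VEVs are.

## 4. Conclusion

The D-terms of any softly broken gauge theory of the form (2.2) satisfy $N(D)\le\Delta/2+\kappa\Lambda^2$, up to corrections of relative order $m^2/M_V^2$. This is the exact range when $\kappa=1$ or $\Lambda=0$. For $E_6$ it replaces the three unconstrained parameters of [3] by the region (3.1) and its analogues. For supergravity soft terms with massive singlets, it proves that hierarchies of VEVs cannot enhance the D-terms beyond a fixed multiple of the squared soft parameters.

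The results have definite limits. Matching at each threshold is at tree level, and we bound only the D-term part of the light scalar masses. When the broken generators are non-abelian, the converse gives stationary points whose stability we have not established. We do not claim that the constant in (2.14), or the coefficient of $\Lambda^2$ when $\kappa>1$, is optimal.

## References

1. M. Drees, Phys. Lett. B181 (1986) 279.
2. J. S. Hagelin and S. Kelley, Nucl. Phys. B342 (1990) 95.
3. C. Kolda and S. P. Martin, "Low-energy supersymmetry with D-term contributions to scalar masses", hep-ph/9503445.
4. Y. Kawamura, H. Murayama and M. Yamaguchi, Phys. Rev. D51 (1995) 1337, hep-ph/9406245.
5. Y. Kawamura, "Limitation on magnitude of D-components", arXiv:1008.5223.
6. T. T. Dumitrescu, Z. Komargodski and M. Sudano, "Global symmetries and D-terms in supersymmetric field theories", arXiv:1007.5352.
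7. L. Brizi and C. A. Scrucca, "The lightest scalar in theories with broken supersymmetry", arXiv:1107.1596.
8. I. I. Dikin, Upravlyaemye Sistemy 12 (1974) 54; G. W. Stewart, Linear Algebra Appl. 112 (1989) 189; M. J. Todd, Oper. Res. 38 (1990) 1006; A. Ben-Tal and M. Teboulle, Linear Algebra Appl. 139 (1990) 165; M. Hanke and M. Neumann, Linear Algebra Appl. 190 (1993) 137; A. Forsgren and G. Sporre, SIAM J. Matrix Anal. Appl. 23 (2001) 42.
9. F. Ekbatani, B. Natura and L. A. Végh, "Circuit imbalance measures and linear programming", arXiv:2108.03616.
10. P. Bürgisser, C. Franks, A. Garg, R. Oliveira, M. Walter and A. Wigderson, "Towards a theory of non-commutative optimization", arXiv:1910.12375.
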